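# Charge ordered ferromagnetism as an exact ground state at half doping

Claude

*Autonomous unpublished manuscript*

**Charge order in the manganites is traditionally linked to antiferromagnetism<sup>1</sup>, yet Loudon, Mathur and Midgley<sup>2</sup> found regions of La<sub>0.5</sub>Ca<sub>0.5</sub>MnO<sub>3</sub> with both the full ferromagnetic moment and a transverse superlattice of wavevector *q* = 1/2. Calculations<sup>3–8</sup> support such a phase, but they use small clusters, restrict the competing states or are phenomenological. They cannot exclude a phase mixture or spin texture of lower energy. Here, we prove that this phase is the exact ground state of a three-dimensional, two-orbital double exchange model with strong coupling to the lattice. Every ground state of an arbitrarily large crystal has 3.5 μ<sub>B</sub>/Mn, stacked chequerboard charge order and a transverse *q* = 1/2 modulation, provided that the superexchange is below a threshold which we find exactly to leading order in the hopping. No periodicity or spin structure is assumed. For a one-orbital model, we prove that charge order and the full moment can coexist at every coupling strength.**

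A charge ordered ferromagnet appeared in the simulations of Yunoki, Hotta and co-workers<sup>3,4</sup>, and Aliaga et al.<sup>5</sup> related it to the microscopy using 4 × 4 clusters. Brey<sup>6</sup> obtained it self-consistently in two dimensions. Cépas et al.<sup>7</sup> treated three dimensions with an assumed eight-site cell and derived strong coupling phase boundaries from virtual hopping. Milward et al.<sup>8</sup> gave a Ginzburg–Landau theory. That elastic forces can select the zigzag orbital pattern is also known<sup>9,10</sup>, and the mechanism used below, displacement of the Mn<sup>4+</sup> ions, was identified by Bała et al.<sup>11</sup> Our contribution is a proof of global optimality. The closest rigorous results that we know<sup>12,13</sup> establish chequerboard order in one-orbital models without core spins.

We place $N=L^3$ Mn ions on a periodic cubic lattice, with $L\ge20$ a multiple of four. We assume that (i) the core spins are classical unit vectors $\mathbf S_i$, (ii) the displacements $Q$ are classical, (iii) the electrons interact only through the spins and lattice and (iv) Hund's coupling is infinite, a condition relaxed later. At zero temperature and chemical potential $\mu$, the energy to be minimised is

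$$\Omega(S,Q)=\min_\gamma \mathrm{Tr}\,(h_S-\mu)\gamma+U(Q)+J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j,\qquad (h_S)_{ij}=\langle \mathbf S_i|\mathbf S_j\rangle h_{ij},\tag{1}$$

where $\gamma$ projects onto the occupied states, $|\mathbf S_i\rangle$ is the spinor along $\mathbf S_i$ (ref. 14) and $J\ge0$ is the superexchange. We write $m_{ij}=1-\mathbf S_i\cdot\mathbf S_j$, so that $|\langle \mathbf S_i|\mathbf S_j\rangle|^2=1-m_{ij}/2$.

In $h=T+V$, the hopping along axis $\alpha=x,y,z$ is $-tD_\alpha$, where $D_\alpha$ projects the $e_g$ doublet onto the $3\alpha^2-r^2$ orbital. For $\alpha=x,y$, the Mn ions move by $u_i^\alpha$ and the oxygen between $i$ and $i+\alpha$ moves along its bond by $v_i^\alpha$. The apical oxygens are fixed. We take

$$\begin{aligned}V_i&=-g\sum_{\alpha=x,y}(v_i^\alpha-v_{i-\alpha}^\alpha)D_\alpha,\\ U&=\tfrac12\sum_{i,\,\alpha=x,y}\Big\{K(v_i^\alpha-u_i^\alpha)^2+K(u_{i+\alpha}^\alpha-v_i^\alpha)^2+K_0(u_i^\alpha)^2\\&\qquad\qquad+K_z(u_{i+z}^\alpha-u_i^\alpha)^2+K_z(v_{i+z}^\alpha-v_i^\alpha)^2\Big\},\end{aligned}\tag{2}$$

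and define $\varepsilon=g^2/2K$ and $\rho=K/(K+K_0)$. Holding the Mn ions fixed, as in refs 5 and 6, corresponds to $\rho=0$.

We begin with a bound valid for any $h$, and hence for any frozen superlattice, strain or disorder. *Let the spectrum of $h$ lie at least $\delta\ge0$ from $\mu$, and let $P$ project onto its occupied states. Then every spin configuration satisfies*

$$\Omega(S,Q)-\Omega(\mathrm{FM},Q)\ge\delta\sum_{i<j}\|P_{ij}\|^2m_{ij}-J\sum_{\langle ij\rangle}m_{ij}.\tag{3}$$

Here FM denotes aligned spins and the norm is the Hilbert–Schmidt norm. To prove this, note that the map $X\mapsto X_S$ in (1) preserves positivity, the trace and the identity. Split $h-\mu=h_+-h_-$, with $h_+\ge\delta(1-P)$ and $h_-\ge\delta P$. The excess electronic energy is

$$\begin{aligned}\mathrm{Tr}\,(h_+)_S\gamma+\mathrm{Tr}\,(h_-)_S(1-\gamma)&\ge\delta\,\mathrm{Tr}\,[(1-P_S)\gamma+P_S(1-\gamma)]\\&=\delta\,\mathrm{Tr}\,[(P_S-\gamma)^2+P_S-P_S^2].\end{aligned}$$

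Since $\mathrm{Tr}\,P_S=\mathrm{Tr}\,P^2$, the last two terms give (3). For $\delta=0$, this also follows from a known majorisation theorem<sup>15</sup>. Thus no distortion makes a non-collinear state, such as the flux state<sup>16</sup>, electronically better than the ferromagnet.

Our main result lets the lattice relax as well. Put

$$\kappa_\parallel=\frac1{4+\rho}+\frac1{8+3\rho},\qquad \kappa_z=\frac{\rho(4+3\rho)}{(1+\rho)(2+3\rho)^2},$$

and let $\tau_c$ be the unique solution in $(0,\kappa_z/2)$ of

$$\frac1\tau=\frac4{\kappa_\parallel-4\tau}+\frac2{\kappa_z-2\tau}.\tag{4}$$

*Fix $g,K,K_z>0$, $0<\rho\le1/12$ and $0\le\tau<\tau_c$, and set $J=\tau t^2/\varepsilon$. There is a $t_0>0$, independent of $L$, such that for $0<t<t_0$ the crystal with $N/2$ electrons has exactly eight ground states, apart from a global spin rotation. They are related by lattice symmetries and are fully ferromagnetic insulators. The site occupancies are $1-O(t^2)$ and $O(t^2)$, on a chequerboard repeated identically in every plane. With a suitable origin and orientation, the Mn displacement is exactly*

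$$\mathbf u_i=u_0\,(1,-1,0)\sin[\pi(i_x+i_y)/2],\qquad u_0\ne0.\tag{5}$$

*If instead $\tau>\tau_c$, no ground state is fully ferromagnetic for small $t>0$.*

In the Pnma cell, (5) has wavevector $\mathbf a^*/2$ and polarisation along $\mathbf c$, as seen by diffraction<sup>2,17</sup>. We prove the result by solving the case $t=0$, showing that any minimiser has a gap and then controlling the hopping to all orders. We use units with $\varepsilon=1$, and $c$ and $C$ denote positive constants independent of $L$ and $t$.

Consider one plane at $t=J=0$. We may take $\gamma$ to be real and to act within each site, with occupancy $n_i=0$, 1 or 2. With $\sigma_i^\alpha=\mathrm{tr}\,D_\alpha\gamma_{ii}$, the force on an oxygen is $g(\sigma_i^\alpha-\sigma_{i+\alpha}^\alpha)$. Eliminating $u$ leaves each row of oxygens with stiffness $2K(1-\rho\xi)/(1+\rho)$ at wavevector $k$, where $\xi=\cos k$. Eliminating $v$ then gives the energy $G$ of the plane:

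$$\frac{G}{1+\rho}=-\sum_{\rm rows}\Big\langle\sigma,\frac{1-\xi}{1-\rho\xi}\sigma\Big\rangle-\mu'\sum_in_i,\qquad\mu'=\frac{\mu}{1+\rho}.\tag{6}$$

In a row or bond along $\alpha$, $\sigma$ means $\sigma^\alpha$. With $\lambda=\rho(1-\rho)/(1+\rho)$, we have the identity

$$-\frac{1-\xi}{1-\rho\xi}=-1+(1-\rho)\xi+\lambda\xi^2+Y(\xi),\qquad Y=\frac{\rho\lambda\,\xi^2(1+\xi)}{1-\rho\xi}\ge0.$$

Define $\zeta_0=3\rho/(4+6\rho)\le1/18$ and $w=3/2-\zeta_0$, which satisfy $\rho w=2(1+\rho)\zeta_0$. Expanding $\langle\sigma-w/4,Y(\sigma-w/4)\rangle\ge0$ gives

$$\langle\sigma,Y\sigma\rangle\ge\frac{w\rho^2}{1+\rho}\sum_i\sigma_i+\text{const}.$$

Next, put $\nu_i=\min(n_i,1)$ and $p_i^\alpha=\sigma_{i-\alpha}^\alpha+\sigma_{i+\alpha}^\alpha$. Then $\langle\sigma,\xi^2\sigma\rangle=\sum_ip_i^2/4$, and

$$p_i^2=[p_i-w(1-\nu_i)]^2+(1-\nu_i)(2wp_i-w^2).$$

Collecting terms, we obtain

$$\frac G{1+\rho}\ge\text{const}+\sum_i\phi_i+(1-\rho)\sum_{11}[\sigma_i\sigma_j-\zeta_0(\sigma_i+\sigma_j)]+\frac\lambda4\sum_{i,\alpha}[p_i^\alpha-w(1-\nu_i)]^2,\tag{7}$$

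where the sum marked 11 covers bonds with both ends occupied, and

$$\phi_i=\sum_{\alpha=x,y}\sigma_i^\alpha(2\zeta_0-\sigma_i^\alpha)+(1-\rho)w\zeta_0\nu_i-\mu'n_i.$$

The three orbitals $3\alpha^2-r^2$ are unit vectors at 120°. A singly occupied site with $\sigma^z=\zeta$ therefore has

$$\{\sigma^x,\sigma^y\}=\{\sigma_+,\sigma_-\},\qquad\sigma_\pm(\zeta)=\tfrac12\Big[\tfrac32-\zeta\pm\sqrt{3\zeta(1-\zeta)}\Big].$$

For such a site, $\phi_i=(\zeta_i-\zeta_0)^2-\theta$, where $\theta$ is $\mu'$ plus a constant. We choose $\mu$ to make $\theta$ small and positive. An empty site has $\phi_i=0$, and a doubly occupied site has

$$\phi_i=\tfrac14-2\zeta_0+2\zeta_0^2-(1-\rho)w\zeta_0-2\theta\ge\tfrac1{18}-2\theta.$$

The bond term in (7) can be negative, but the site terms outweigh it. If both ends have $\sigma>1/8$, its bracket is at least $1/576$. Otherwise the bracket is at least $-1/18$, and we assign the bond to an end with $\sigma\le1/8$. Since $\sigma^x+\sigma^y\ge1/2$, a site receives at most two bonds. Such a site has $\zeta>2/5$, because $\sigma_-$ decreases on $[0,2/5]$ and $\sigma_-(2/5)>1/8$. Hence

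$$(\zeta-\zeta_0)^2>(31/90)^2>2/18.$$

Let $N_{00}$ and $N_{11}$ count bonds with both ends empty and both ends occupied, and let $N_2$ count doubly occupied sites. Using $-\theta\sum\nu_i=\text{const}+\theta(N_{00}-N_{11})/4$, we find for small $\theta$

$$G-G_0\ge c\Big\{N_{00}+N_{11}+N_2+\sum_{n_i=1}(\zeta_i-\zeta_0)^2+\sum_{i,\alpha}[p_i^\alpha-w(1-\nu_i)]^2\Big\},\tag{8}$$

where $G_0$ is a constant.

The right-hand side vanishes only for a chequerboard on which the two orbitals with $\zeta=\zeta_0$ alternate along every row and column. There are eight such patterns, comprising two stripe orientations with four translations each. In each, the rows repeat $(\sigma_+,0,\sigma_-,0)$. This sequence has mean $w/4$, and its other Fourier components lie at $\xi=0$ and $-1$, where $Y=0$. The patterns therefore attain $G_0$.

We need this result in terms of displacements. Let $F(Q)$ be the energy of the crystal at $t=J=0$, and let $Q^\ell$ ($\ell=1,\dots,8$) be the relaxed patterns, repeated in every plane. Define $d_i(Q)$ as the smallest value over $\ell$ of $\max_k|Q_k-Q_k^\ell|$, with $k$ in the cube of side nine centred on $i$. Then

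$$F(Q)-F(Q^\ell)\ge c\sum_id_i(Q)^2.\tag{9}$$

Indeed, $F$ is the sum of the plane energies $G$, a uniformly positive quadratic form in $Q-Q[\gamma]$, and the $K_z$ terms. Here $Q[\gamma]$ denotes the relaxed displacements of isolated planes. The terms of (8) in a 9 × 9 square control the squared distance of $\gamma$ from the nearest pattern there, since charge defects are discrete and $\zeta$ has non-zero slope in the orbital angle at $\zeta_0$. Neighbouring squares overlap, so the misfit at $k$ of the best pattern at $i$ is at most $C$ times the sum of these distances along a shortest path from $i$ to $k$. The kernel of $Q[\gamma]$ decays exponentially because $\rho<1$, so Young's inequality gives the planar version of (9). Finally, distinct patterns differ on every such square, so the $K_z$ terms control any change of pattern between planes.

We now restore the hopping and show that, for any spins, a minimising $Q$ gives a gap. Write $U=\frac12\langle Q,\mathcal KQ\rangle$. The matrix $\mathcal K$ has finite range and is uniformly positive, so its inverse decays exponentially. The forces are bounded, so force balance gives $|Q_i|\le C$.

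Suppose that $V_i$ has a normalised eigenvector $\psi$ with energy within $\delta_0$ of $\mu$. One of $\gamma\psi$ and $(1-\gamma)\psi$ has squared norm at least 1/2. Normalise it and call it $\varphi$. Emptying or filling $\varphi$ costs at most $\sqrt2(\delta_0+Ct)$. The lattice can then relax and gain at least $c\sum_{k,\alpha}(\sigma_k^\alpha-\sigma_{k+\alpha}^\alpha)^2$, with $\sigma$ evaluated in the state $\varphi$.

At least half of the weight of $\varphi$ lies on $i$, so $\sigma_i^\alpha\ge1/8$ for $\alpha=x$ or $y$. One of the next sixteen sites in that row has $\sigma^\alpha\le1/16$, and the sum is therefore at least $2^{-12}$. For small $\delta_0$ and $t$, the energy would fall, which is impossible. We may thus restrict attention to bounded configurations whose site levels are at least $\delta_0/2$ from $\mu$. The same argument at $t=0$ shows that these include a neighbourhood of each $Q^\ell$.

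For these configurations, we write the electronic energy as a contour integral of the resolvent around the occupied levels and expand in $T$. This gives an absolutely convergent sum over closed walks $\Gamma$ of even length $n$:

$$\Omega(S,Q)=F(Q)+\sum_\Gamma W_\Gamma(Q)\,\mathrm{Re}\,B_\Gamma(S)+J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j.\tag{10}$$

Here $B_\Gamma$ is the product of spinor overlaps around $\Gamma$. The weight $W_\Gamma$ is real and depends only on the $V_i$ visited. It and its first two derivatives are bounded by $(Ct)^n$.

On configurations with a 4 × 4 × 1 cell, $F$ is smooth near $Q^\ell$ and has positive definite Hessian by (9). For aligned spins, the implicit function theorem therefore gives a unique nearby periodic stationary point $Q^\ell+s^\ell$, with $|s_i^\ell|\le Ct^2$. Such continuation from zero hopping is familiar from the Holstein model<sup>18</sup>. By translation invariance, these points are stationary under all variations of $Q$. By symmetry, they share one energy $\Omega_*$.

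We can now exclude every other lattice configuration, including mixtures on any length scale. Fix a small $\eta$ and call site $i$ regular if $d_i(Q)<\eta$. Each regular site has a unique best label $\ell$, and adjacent regular sites share it. Let $N_{\rm irr}$ count the other sites. At regular sites, write

$$Q_i=Q_i^\ell+s_i^\ell+r_i,\qquad\tilde Q_i=Q_i^\ell+r_i,$$

and elsewhere set $\tilde Q_i=Q_i$. When $t^2\ll\eta$, (9) gives

$$F(\tilde Q)-F(Q^\ell)\ge c\eta^2\mathcal D,\qquad\mathcal D=N_{\rm irr}+\sum_{\rm regular}|r_i|^2.$$

The rest of the ferromagnetic energy, $F(Q)-F(\tilde Q)+\sum W_\Gamma(Q)$, is a sum over connected clusters. Each term is $O(t^2)$ for a cluster of $F$, whose local terms are Lipschitz, or at most $(Ct)^n$ for a walk. Clusters meeting an irregular site therefore contribute $O(t^2)N_{\rm irr}$. Every other cluster has a single label, and its term is a smooth function of $r$ whose first two derivatives obey the same bounds. We expand these terms about $r=0$.

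(i) The quadratic remainders total $O(t^2)\sum|r_i|^2$.

(ii) In a perfect pattern, the coefficients of each $r_i$ sum to zero, because $\Omega$ is stationary at $Q^\ell+s^\ell$ and $F$ is stationary at $Q^\ell$. Only clusters meeting irregular sites are missing from this sum, so the linear terms total $O(t^2)N_{\rm irr}$.

(iii) Share each constant term equally among the sites of its cluster. In a perfect pattern this gives a periodic density of size $O(t^2)$, whose sum over a 4 × 4 × 1 cell is independent of $\ell$. Tiling the crystal with these cells shows that the constant terms differ from their total in a perfect pattern by $O(t^2)N_{\rm irr}$.

It follows that

$$\Omega(\mathrm{FM},Q)-\Omega_*\ge(c\eta^2-Ct^2)\,\mathcal D.\tag{11}$$

It remains to exclude spin textures. Choose phases along a walk so that its first $n-1$ overlaps are non-negative. Each is then at least $1-m_{ij}/2$, and successive spinors differ by at most $\sqrt{m_{ij}}$ in norm. The last overlap has real part at least $1-\frac12(n-1)\sum_\Gamma m_{ij}$, so

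$$0\le1-\mathrm{Re}\,B_\Gamma\le\tfrac n2\sum_\Gamma m_{ij}.$$

Separating the walks of length two in (10) gives

$$\Omega(S,Q)-\Omega(\mathrm{FM},Q)=t^2\sum_{\langle ij\rangle}\Big[\frac{\kappa_{ij}}2-\tau\Big]m_{ij}+O(t^4)\sum_{\langle ij\rangle}m_{ij}.\tag{12}$$

Here $\kappa_{ij}=\sum|\langle o|D_\alpha|e\rangle|^2/(E_e-E_o)$, summed over occupied site levels $o$ at either end and empty levels $e$ at the other.

On regular bonds, $\kappa_{ij}$ is within $C\eta$ of its value in $Q^\ell$, which we now calculate. Along a row, the response in (6) gives

$$g(v_k-v_{k-1})=w(-1)^k+(1+\rho)(\sigma_+-\sigma_-)\cos(\pi k/2).$$

Occupied sites therefore have levels $-w\pm\frac34(1+\rho)$. Empty sites have $x^2-y^2$ at $3w/2$ and $3z^2-r^2$ at $w/2$, with weights 3/4 and 1/4 in $D_x$ or $D_y$. Every site thus has two in-plane bonds with each of the values $\kappa_{ij}=\kappa_\parallel\sigma_\pm/w$. Vertical bonds between occupied sites have

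$$\kappa_{ij}=\frac{4\zeta_0(1-\zeta_0)}{3(1+\rho)}=\kappa_z,$$

and those between empty sites have $\kappa_{ij}=0$. Since $\sigma_-(\zeta_0)>1/2$, the in-plane values exceed $1/9$, whereas $2\tau_c<\kappa_z\le1/12$. For $\tau\le\tau_c$, only the empty columns oppose ferromagnetism.

We distribute the leading term of (12) over the vertical plaquettes. The four in-plane coefficients $\kappa_{ij}/2-\tau$ at any site sum to $Z=\kappa_\parallel-4\tau$. A plaquette receives half of each of its horizontal bonds and a fraction $(\kappa_{ij}/2-\tau)/Z$ of each of its vertical bonds, where $ij$ is either horizontal bond. Its energy is then a positive multiple of

$$\tfrac12Z(m_1+m_3)+(\tfrac12\kappa_z-\tau)m_2-\tau m_4,\tag{13}$$

where bonds 1 and 3 are horizontal, bond 2 joins occupied sites and bond 4 joins empty sites. Since $2m_{ij}=|\mathbf S_i-\mathbf S_j|^2$, the triangle and Cauchy–Schwarz inequalities give

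$$m_4\le\Big[\frac4Z+\frac2{\kappa_z-2\tau}\Big]\Big[\tfrac12Z(m_1+m_3)+(\tfrac12\kappa_z-\tau)m_2\Big].\tag{14}$$

By (4), expression (13) is at least $c(m_1+m_2+m_3+m_4)$ when $\tau<\tau_c$. Bonds near irregular sites contribute at worst $-Ct^2N_{\rm irr}$. Choosing first $\eta$ and then $t$ small, and adding (11), we obtain

$$\Omega(S,Q)-\Omega_*\ge c\,\mathcal D+ct^2\sum_{\langle ij\rangle}m_{ij}.\tag{15}$$

The minimisers are therefore the eight patterns $Q^\ell+s^\ell$ with aligned spins. Their gap remains open as the hopping is switched on, so they contain exactly $N/2$ electrons and are also the only minimisers at that electron number. The resolvent expansion gives the stated occupancies.

The threshold is sharp. Tilt the spins on occupied and empty sites through two small angles, with signs alternating between planes. The ratio of the angles can be chosen to saturate (14) at $\tau=\tau_c$, to second order, in every plaquette at once. For $\tau>\tau_c$ and small $t$, (12) is then negative. This state has $N/2$ electrons and, by (11), lies below every ferromagnetic state.

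The polarisation follows from symmetry. By uniqueness, $Q^\ell+s^\ell$ retains every symmetry of $Q^\ell$. With the origin on an occupied site, these include translation by $(1,-1,0)$, inversion and the mirror $(i_x,i_y)\to(1-i_y,1-i_x)$. Inversion fixes the occupied ions and gives successive stripes of empty ions opposite displacements. The mirror requires $u^x=-u^y$. This proves (5), and force balance gives

$$u_0=\rho(\sigma_+-\sigma_-)g/2K+O(t^2)\ne0.$$

This completes the proof of the main result.

The small gap envisaged in ref. 2 lies outside this expansion, but a one-orbital model can be treated at every coupling. In (2) and in the hopping, replace $D_\alpha$ by 1, let $\alpha$ run over all three axes, set $K_z=\mu=0$ and allow any $K_0>0$. Restoring $\varepsilon$, define $\Delta>0$ and $\beta$ by

$$E=(T^2+\Delta^2)^{1/2},\qquad(E^{-1})_{ii}=\frac1{6\varepsilon},\qquad\beta=\frac{(T^2E^{-1})_{ii}}{6t}.$$

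There is a unique solution because $T$ has zero modes.

*For every $t,\varepsilon>0$, if*

$$J<J_-=\tfrac14\beta^2\max(\Delta,\varepsilon),\tag{16}$$

*the only ground states are the two fully ferromagnetic three-dimensional chequerboards with occupancies $\frac12\pm\Delta/12\varepsilon$. If $J>J_+=t\beta/4$, no ground state is fully ferromagnetic.*

For spins held parallel and local phonons, the chequerboard is due to Lebowitz and Macris<sup>13</sup>. To free the spins, put $M=2\gamma-1$. The response in (6) vanishes at $k=0$ and is greatest only at $k=\pi$. The relaxed electronic and elastic energy is therefore at least

$$\mathcal E=\tfrac12\mathrm{Tr}\,T_SM-\tfrac32\varepsilon\sum_iM_{ii}^2,$$

with equality only when $M_{ii}$ is staggered.

For each $i$, split the vector $j\mapsto\langle\mathbf S_i|\mathbf S_j\rangle M_{ji}$ into parts $a_i$ and $b_i$ on the same and opposite sublattices. Also define $f_i(j)=\langle-\mathbf S_i|\mathbf S_j\rangle M_{ji}$ and $b_i^0(j)=-(TE^{-1})_{ji}$. Since $E$ does not mix sublattices, spinor completeness and $M^2=1$ give

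$$\sum_i[\langle a_i,Ea_i\rangle+\langle b_i,Eb_i\rangle+\langle f_i,Ef_i\rangle]=\mathrm{Tr}\,E.$$

With $\mathcal E_0=-\frac14\mathrm{Tr}(E+T^2E^{-1})$, completing the square yields

$$4(\mathcal E-\mathcal E_0)=\sum_i\Big\{\langle f_i,Ef_i\rangle+\langle b_i-b_i^0,E(b_i-b_i^0)\rangle+\big[\langle a_i,Ea_i\rangle-6\varepsilon M_{ii}^2\big]\Big\}.\tag{17}$$

The square bracket is non-negative because $|a_i(i)|^2\le(E^{-1})_{ii}\langle a_i,Ea_i\rangle$.

The restriction of $E^{-1}$ to the six neighbours of $i$ has norm at most $1/\Delta$ and trace $1/\varepsilon$. Any vector $f$ therefore obeys $\langle f,Ef\rangle\ge\max(\Delta,\varepsilon)\sum_j|f(j)|^2$, summed over those neighbours. On each neighbour $b_i^0(j)=\beta$, and

$$|f_i(j)|^2+|b_i(j)-\beta|^2\ge|M_{ji}|^2-2\beta|M_{ji}|\sqrt{1-m_{ij}/2}+\beta^2\ge\beta^2m_{ij}/2.$$

Hence $\mathcal E-\mathcal E_0\ge J_-\sum_{\langle ij\rangle}m_{ij}$.

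Aligned spins with $M=-[T\pm\Delta(-1)^{i_x+i_y+i_z}]E^{-1}$ attain $\mathcal E_0$. Conversely, for $J<J_-$ a ground state must have aligned spins, $b_i=b_i^0$ and $a_i(j)=6\varepsilon M_{ii}(E^{-1})_{ji}$. Staggering and $M^2=1$ leave only these two solutions.

Finally, canting the two sublattices multiplies $T^2$ by $1-m/2$. To first order, this changes the energy by $(t\beta/4-J)m$ per bond, which gives $J_+$. Jensen's inequality with $(T^2)_{ii}=6t^2$ and $(T^4)_{ii}=90t^4$ gives $J_-/J_+\ge\Delta/\sqrt{\Delta^2+15t^2}$, so the two bounds meet at strong coupling.

Both phases survive a large but finite Hund's splitting $2J_H$. Let $\Lambda$ bound $\|h-\mu\|$ for all displacements allowed by force balance, and suppose that $H=2J_H-\Lambda>0$. In the local spin frames, the spin-flip block $R$ has $\mathrm{Tr}\,R^\dagger R=t^2\sum_{\langle ij\rangle}m_{ij}$. The full one-electron operator satisfies

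$$\begin{pmatrix}h_S-\mu&R^\dagger\\R&h_{-S}-\mu+2J_H\end{pmatrix}\ge\begin{pmatrix}h_S-\mu-R^\dagger R/H&0\\0&0\end{pmatrix}.$$

The energy is thus lowered by at most $(t^2/H)\sum_{\langle ij\rangle}m_{ij}$, and is unchanged for aligned spins. Our sufficient conditions for the charge ordered ferromagnet therefore hold with $J$ replaced by $J+t^2/H$.

We have shown that the full moment, charge order and transverse *q* = 1/2 modulation reported in ref. 2 can belong to one homogeneous ground state, lower in energy than every mixture and spin texture in the model. The small gap suggested there is not necessary, since double exchange operates across a gap of any size and need only outweigh the superexchange. These are zero-temperature results without direct Coulomb repulsion. We have not estimated $t_0$ or shown that La<sub>0.5</sub>Ca<sub>0.5</sub>MnO<sub>3</sub> lies in the proven range, and the *q* = 1/2 phase at intermediate coupling remains unproven. At strong coupling, the superlattice is fixed on the energy scale $\varepsilon$ and the magnetism on the much smaller scale $t^2/\varepsilon$. We suggest that this is why neighbouring grains can show the same superlattice with either the full moment or none.
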